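# Precompact reflexive topologies on the integers and other abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $\mathbb Z$ admits a precompact Pontryagin reflexive group topology. So does every torsion-free abelian group, every divisible abelian group, and every abelian group of infinite exponent and cardinality less than $\beth_\omega$. The bound $\beth_\omega$ is sharp. We determine the groups admitting such a topology among countable abelian groups in ZFC, and among all abelian groups under GCH. We also characterize, in ZFC, the quotients and the closed subgroups of precompact reflexive groups.

## 1. Introduction

All groups are abelian and all topological groups are Hausdorff. The dual $G^\wedge$ of a topological group $G$ is its group of continuous characters with the compact-open topology. The group $G$ is *reflexive* if the evaluation map $\alpha_G\colon G\to G^{\wedge\wedge}$ is a topological isomorphism. It is *precompact* if it is a subgroup of a compact group. An abstract group is *bounded* if it has finite exponent.

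### Previous results

Ardanza-Trevijano, Chasco, Domínguez and Tkachenko [ACDT], and independently Galindo and Macario [GM], found the first precompact noncompact reflexive groups. They showed that pseudocompact groups without infinite compact subsets are reflexive. The paper [ACDT] also gives a non-pseudocompact example, and shows that every pseudocompact group is a quotient of a reflexive pseudocompact group. The strongest further results known to us are the following.

* **Criteria.** Every precompact Baire group without infinite compact subsets is reflexive. This is due to Ferrer, Hernández, Sepúlveda and Trigos-Arrieta [FHST], after partial results in [BT, CDT]. A pseudocompact group is reflexive if each of its compact subsets lies in a compact subgroup [GTBH]. There are also noncompact $\omega$-bounded examples [GRT] and meagre examples [FHT].
* **Underlying groups.** A pseudocompact group admits a reflexive pseudocompact topology if its cardinality is at most $2^{2^{\mathfrak c}}$, and always under the Singular Cardinal Hypothesis (SCH) [GM]. Without the requirement of precompactness, Gabriyelyan [Ga] showed that every unbounded group admits a nondiscrete reflexive topology. Countable bounded reflexive groups are discrete [AG].
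* **Quotients.** Bruguera and Tkachenko [BT] showed that every precompact Baire group satisfying their open refinement condition is a quotient of a precompact reflexive group, with pseudocompact kernel.

To our knowledge, no countably infinite precompact reflexive group was known. The criteria above cannot produce one. Indeed, a countably infinite precompact group has no infinite compact subgroups. If it has no infinite compact subsets either, its dual is infinite, precompact and metrizable, which rules out reflexivity by (F3) below.

### New results

For an abstract group $G$ put $\kappa(G)=\min_{n\ge1}|nG|$. This cardinal is $1$ if $G$ is bounded and is infinite otherwise.

**Theorem A.** *Let $G$ be an infinite group with $|G|\le\kappa(G)^\omega$. Then $G$ admits a precompact reflexive topology in which $G$ is meagre in itself (hence not pseudocompact) and all compact sets are countable. There are at least $2^{|G|^\omega}$ such topologies.*

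Theorem A applies to all unbounded groups of cardinality at most $\mathfrak c$, such as $\mathbb Z$, $\mathbb Q$ and $\mathbb Z(p^\infty)$. It also applies to all nonzero torsion-free groups and all nonzero divisible groups.

Counting $\omega$ as a strong limit cardinal, consider the condition

$$(\dagger)\qquad\text{no cardinal $|nG|>\kappa(G)$, $n\geq 1$, is a strong limit of cofinality }\omega .$$

**Theorem B.** *Every group admitting a precompact reflexive topology satisfies $(\dagger)$. Conversely, a group $G$ satisfying $(\dagger)$ admits such a topology in each of the following cases:*

1. *$G$ is unbounded and $|G|<\beth_\omega$ (here $(\dagger)$ is automatic);*
2. *$G$ is unbounded and SCH holds;*
3. *SCH and CH hold, as they do under GCH.*

In particular, in ZFC, **a countable group admits a precompact reflexive topology if and only if it is finite or unbounded.** The bound in (1) is sharp, since $\mathbb Z\oplus\mathbb Z(2)^{(\beth_\omega)}$ fails $(\dagger)$.

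**Theorem C.** *Let $Q$ be a precompact group.*

1. *$Q$ is a closed subgroup of a precompact reflexive group if and only if $\alpha_Q$ is surjective.*
2. *$Q$ is a quotient of a precompact reflexive group if and only if $\alpha_Q$ is continuous.*

Part (2) covers all metrizable precompact groups and, by [FHST], all precompact Baire groups. Only parts (2) and (3) of Theorem B use axioms beyond ZFC.

## 2. Preliminaries

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to $0$. Real numbers are read modulo $1$ where appropriate. For an abstract group $G$, let $G^*=\operatorname{Hom}(G,\mathbb T)$ be the compact group of all characters. Put $\|\chi\|_C=\sup_{x\in C}\|\chi(x)\|$. For $H\le G^*$, let $G_H$ be $G$ with the weakest topology making all members of $H$ continuous. We use four standard facts.

**(F1)** [CR] The topology of $G_H$ is Hausdorff iff $H$ separates points, iff $H$ is dense in $G^*$. In that case $G_H$ is precompact and its continuous characters are exactly the members of $H$. Every precompact group arises in this way. In a precompact group, continuous characters of subgroups extend continuously, and closed subgroups are intersections of kernels of continuous characters.

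**(F2)** If $\|jt\|\le1/4$ for $j=1,\dots,k$, then $\|t\|\le1/(4k)$. Hence a character bounded by $1/4$ on a neighbourhood of $0$ is continuous. On a precompact group only finitely many characters are bounded by $1/4$ on a given neighbourhood of $0$, since they form a compact subset of the discrete dual of the completion.

**(F3)** For precompact $G$, the map $\alpha_G$ is continuous iff all compact subsets of $G^\wedge$ are finite, and then $\alpha_G$ is an embedding. This follows from (F1) and (F2). Thus $G$ is reflexive iff $\alpha_G$ is onto and all compact subsets of $G^\wedge$ are finite.

**(F4)** [ACDT, Proposition 2.1 of the arXiv version] If every character of every countable subgroup of a topological group extends to a continuous character, then all compact subsets of the group are finite. In particular, convergent sequences in $G_{G^*}$ are eventually constant.

## 3. Proof of Theorem A

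We place a tree of almost independent elements in $G$ and construct a group $H$ of characters that have limits along its branches. Suitable antichains then converge to $0$ in $G_H$. We choose $H$ large enough to control the compact subsets of $G_H$, but so that no infinite subset of $H$ tends to $0$ uniformly along each of these antichains.

### 3.1. The tree

The hypothesis implies that $G$ is unbounded. We distinguish two cases.

* **Case 1:** $|G|\le\mathfrak c$. Put $\Lambda=\{0,1\}$.
* **Case 2:** $|G|>\mathfrak c$. Put $\Lambda=\kappa(G)$, which is then uncountable.

Only Case 1 is needed for countable groups. Let $S=\Lambda^{<\omega}$, $\Gamma=\Lambda^\omega$ and $\tau=|\Gamma|=|G|^\omega$. Write $|s|$ for the length of $s\in S$. A function $t\colon S\to\mathbb T$ *decays* if $\sup_{|s|\ge n}\|t(s)\|\to0$ as $n\to\infty$.

**Lemma 1.** *There are elements $u_s\in G$, $s\in S$, with the following property.*

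**(I)** *For every finite $F\subseteq G$ and $\delta>0$ there is $N$ such that, whenever $t\colon S\to\mathbb T$ vanishes on $\{s:|s|<N\}$, some $\chi\in G^*$ satisfies*
$$\|\chi\|_F\le\delta,\qquad \sup_s\|\chi(u_s)-t(s)\|\le\delta,\qquad s\mapsto\chi(u_s)-t(s)\ \text{ decays}.$$

*In Case 2, moreover, the sum of the groups $\langle u_s\rangle$ is direct, and $u_s$ has order greater than $|s|+1$ (possibly infinite).*

*Proof.* For $G'\le G$, the restriction map $G^*\to G'^*$ is an open surjection. So it suffices to prove (I) for some subgroup $G'$ containing all the $u_s$.

*Case 1.* Let $G'=\{g_i:i<\omega\}$ be a countable unbounded subgroup. We claim that for every closed neighbourhood $V$ of $0$ in $G'^*$ and every $\varepsilon>0$, there is $z\in G'$ such that $\{\chi(z):\chi\in V\}$ is $\varepsilon$-dense in $\mathbb T$.

Since $j!\,G'$ is infinite, we can choose $x_j\in G'$ with $j!\,x_j\ne(j!/k)g_i$ for all $i\le j$ and $1\le k\le j$. Then, for each $k\ne0$, the sequence $(kx_j)_j$ eventually leaves every finite set. Let $\sigma$ be the normalized restriction of Haar measure to $V$. By the Riemann–Lebesgue lemma, $\hat\sigma(kx_j)\to0$ for $k\ne0$. So the images of $\sigma$ under $\chi\mapsto\chi(x_j)$ converge weakly to Lebesgue measure, and $z=x_j$ works for large $j$.

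Now choose $z_n$ recursively so that $\{\chi(z_n):\chi\in V_n\}$ is $2^{-n}$-dense, where
$$V_n=\{\chi:\|\chi(g_i)\|\le2^{-n}\text{ and }\|\chi(z_i)\|\le2^{-n}\text{ for all }i<n\}.$$
Enumerate $S=\{s_n:n<\omega\}$ bijectively and put $u_{s_n}=z_n$.

Given $F$ and $\delta$, take $M$ with $F\subseteq\{g_i:i<M\}$ and $2^{1-M}\le\delta$. Take $N>|s_i|$ for all $i<M$. Given $t$, choose $\chi_n\in V_n$ successively for $n\ge M$ so that
$$\Big\|\sum_{i=M}^n\chi_i(z_n)-t(s_n)\Big\|\le2^{-n}.$$
The series $\chi=\sum_{n\ge M}\chi_n$ converges pointwise. Its values at $g_i$ and $z_i$, $i<M$, have norm at most $2^{1-M}$. Also $\|\chi(z_n)-t(s_n)\|\le2^{1-n}$ for $n\ge M$. This gives (I).

*Case 2.* Put $\kappa=\kappa(G)=|S|$. We choose the $u_s$ by a recursion of length $\kappa$. At any stage, the elements already chosen generate a subgroup $A$ with $|A|<\kappa$. Let $B$ be a subgroup maximal with $A\cap B=0$. Then $G/B$ is an essential extension of $A$, so $|G/B|\le|A|+\omega<\kappa$. If $nB=0$ for some $n\ge1$, then $|nG|\le|G/B|<\kappa$, which is impossible. So $B$ contains an element of sufficiently large order, which we take as the next $u_s$.

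Let $G'=\bigoplus_s\langle u_s\rangle$. Given $t$, define $\chi$ by *rounding*: $\chi(u_s)$ is a point nearest to $t(s)$ among the values that characters of $\langle u_s\rangle$ take at $u_s$. The error is at most $1/(|s|+1)$, and is zero where $t(s)=0$. Thus (I) holds for large $N$. ∎

### 3.2. Decaying characters and tame sets

For $A\subseteq S$ put $U_A=\{0\}\cup\{u_s:s\in A\}$ and $G(A)=\langle U_A\rangle$. Let $G_0=G(S)$ and
$$P=\{\chi\in G^*: s\mapsto\chi(u_s)\text{ decays}\}.$$
The subgroup $P$ is dense in $G^*$, and so separates points. Indeed, given $\chi_0$, $F$ and $\delta$, apply (I) with $t(s)=-\chi_0(u_s)$ for $|s|\ge N$. Then $\chi_0+\chi\in P$ and $\|\chi\|_F\le\delta$.

Call $A\subseteq S$ *thin* if it has finitely many elements of each length. In Case 1, $S$ itself is thin. Call a subset of $G$ *tame* if it is contained in a set
$$B(F,A,m)=F+\underbrace{(U_A-U_A)+\dots+(U_A-U_A)}_{m}$$
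with $F\subseteq G$ finite and $A$ thin. Tame sets are countable. Translates and finite unions of tame sets are tame.

**Lemma 2.** *Let $F\subseteq G$ be finite, $A$ thin and $\delta>0$. There is a tame set $B$ with the following property. If a homomorphism $\varphi\colon P\to\mathbb T$ satisfies $\|\varphi(\chi)\|\le1/4$ whenever $\|\chi\|_{F\cup U_A}\le\delta$, then $\varphi$ is evaluation at a point of $B$.*

*Proof.* Write $p(\chi)=\|\chi\|_{F\cup U_A}$ and $\eta=\delta/15$. By (F2), for $\chi\in P$,
$$p(\chi)\le3\eta\ \Longrightarrow\ \|\varphi(\chi)\|\le1/20.\tag{1}$$
Take $N$ from (I) for $F$ and $\eta$, and let $A'=\{s\in A:|s|\ge N\}$. Let $Z$ be the group of decaying functions $S\to\mathbb T$ supported in $A'$, with the supremum metric. For $t\in Z$ choose $\chi_t$ by (I). Then $\chi_t\in P$, and we put $\psi(t)=\varphi(\chi_t)$.

We correct $\psi$ to a homomorphism by the usual averaging argument for approximate homomorphisms (compare [Ka]). Since $p(\chi_t+\chi_{t'}-\chi_{t+t'})\le3\eta$, the element $\psi(t)+\psi(t')-\psi(t+t')$ has a real representative $c(t,t')$ with $|c(t,t')|\le1/20$. We have
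$$c(t,t')+c(t+t',t'')=c(t',t'')+c(t,t'+t''),$$
because the two sides differ by an integer of modulus at most $1/5$. Fix an invariant mean on the abstract abelian group $Z$, and let $b(t)$ be the mean of $c(t,\cdot)$. Averaging over $t''$ gives $c(t,t')=b(t)+b(t')-b(t+t')$. Thus $\psi'=\psi-b$ is a homomorphism, and $\|\psi'(t)-\psi(t)\|\le1/20$ for all $t$.

If $\sup_s\|t(s)\|\le\eta$, then $p(\chi_t)\le2\eta$, so $\|\psi'(t)\|\le1/10$. Hence $\psi'$ is continuous. On the circle indexed by $s\in A'$, it is multiplication by an integer $a_s$.

Let $A''\subseteq A'$ be finite. Taking $t(s)=r\operatorname{sign}(a_s)$ on $A''$ and $0$ elsewhere, we get $\|r\sum_{A''}|a_s|\|\le1/10$ for every $r\in[0,\eta]$. It follows that $\sum_{A'}|a_s|\le m:=\lceil1/(10\eta)\rceil$. Finitely supported functions are dense in $Z$, so $\psi'(t)=\sum a_st(s)$. Put $g=\sum a_su_s$.

Let $F_1=F\cup U_{A\setminus A'}$, a finite set. Suppose that $\chi\in P$ and $\|\chi\|_{F_1}<\eta$. Define $t\in Z$ by $t(s)=\chi(u_s)$ on $A'$. Then $p(\chi-\chi_t)\le2\eta$ and $\psi'(t)=\chi(g)$. By (1),
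$$\|\varphi(\chi)-\chi(g)\|\le1/10.$$
So $\chi\mapsto\varphi(\chi)-\chi(g)$ is continuous on the dense subgroup $P$ of $G^*$. It is therefore evaluation at some $x\in G$. By density, $\|\chi(x)\|\le1/10$ for all $\chi\in G^*$ with $\|\chi\|_{F_1}<\eta$. By (F2), the elements $x$ with this property form a finite set $F_2$, which does not depend on $\varphi$. Take $B=B(F_2,A,m)$. ∎

**Lemma 3.** *If every sequence in $C\subseteq G$ has a subsequence converging in $G_P$, then $C$ is tame.*

*Proof.* The group $P$ contains all characters vanishing on $G_0$. So $G_0$ is closed in $G_P$, and by (F4) the image of $C$ in $G/G_0$ is finite. Splitting and translating $C$, we may assume $C\subseteq G_0$.

For thin $A$, let $P_A$ be the group of characters $\chi$ of $G(A)$ such that $\{s\in A:\|\chi(u_s)\|\ge\varepsilon\}$ is finite for every $\varepsilon>0$. It is complete in the metric given by $\|\cdot\|_{U_A}$. It consists exactly of the restrictions of members of $P$; in Case 2, extend by zero on the remaining $u_s$ and then to $G$.

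There is a thin $A$ with $C\subseteq G(A)$. In Case 1 take $A=S$. In Case 2, let $\pi_n$ be the projection of $G_0$ onto $\bigoplus_{|s|=n}\langle u_s\rangle$. Every character factoring through $\pi_n$ extends to a member of $P$, so $\pi_n(C)$ is finite by (F4). Hence the union $A$ of the supports of the elements of $C$ is thin.

We claim that, for some $\delta>0$, every $\chi\in P_A$ with $\|\chi\|_{U_A}\le\delta$ satisfies $\|\chi\|_C\le1/4$. Otherwise there are $\chi_j\to0$ in $P_A$ and $g_j\in C$ with $\|\chi_j(g_j)\|>1/4$. We may assume that $(g_j)$ converges in $G_P$. Then the closed sets
$$\{\chi\in P_A:\|\chi(g_j-g_n)\|\le1/16\text{ for all }j\ge n\},\qquad n<\omega,$$
cover $P_A$. By Baire's theorem, one of them has nonempty interior. Taking differences, we find $n$ and a neighbourhood of $0$ on which $\|\chi(g_j-g_n)\|\le1/8$ for all $j\ge n$. Since $\chi_j(g_n)\to0$, this is a contradiction.

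Now apply Lemma 2 to the evaluations at points of $C$. As $P$ separates points, $C$ is tame. ∎

### 3.3. Characters with limits along branches

For $\gamma\in\Gamma$ put $[\gamma]=\{\gamma\}\cup\{\gamma|n:n\ge1\}$. Give $S\cup\Gamma$ the Mrówka–Isbell topology: points of $S$ are isolated, and the cofinite subsets of $[\gamma]$ containing $\gamma$ form a base at $\gamma$. This space is locally compact and Hausdorff, and each $[\gamma]$ is compact and open. Let $X=S\cup\Gamma\cup\{\infty\}$ be its one-point compactification.

Let $v\colon X\to\mathbb R$ be continuous with $v(\infty)=0$. Say that $\chi\in G^*$ *follows* $v$ if $s\mapsto\chi(u_s)-v(s)$ decays. By (I), some character follows $v$, so the characters following $v$ form a coset of $P$. Let $L$ be the group of all characters that follow some such $v$.

Put $\widetilde G=G\oplus\mathbb Z^{(\Gamma)}$, and let $e_\gamma$ be the basis elements of the second summand. Extend each $\chi\in L$ to $\widetilde G$ by
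$$\chi(e_\gamma)=\lim_n\chi(u_{\gamma|n}).$$
If $\chi$ follows $v$, then $\chi(e_\gamma)=v(\gamma)$. The group $L$ separates the points of $\widetilde G$. For an element with nonzero $G$-component, use $P$. For the other elements, use characters following $\theta1_{[\gamma]}$ with $\theta$ irrational.

Put also $e_s=u_s$ for $s\in S$, and $e_\infty=0$. If $A$ is thin, then $X_A=A\cup\Gamma\cup\{\infty\}$ is compact, and $x\mapsto e_x$ is a continuous map $X_A\to\widetilde G_L$. Indeed, if $\chi$ follows $v$, then $\|\chi(e_x)-v(x)\|\ge\varepsilon$ holds at only finitely many points of $X_A$, all of them isolated. Consequently the map
$$\pi\colon F\times X_A^m\times X_A^m\to\widetilde G_L,\qquad\pi(y,x,x')=y+\sum_{i=1}^m(e_{x_i}-e_{x_i'})\tag{2}$$
is continuous. Its range is a compact set containing $B(F,A,m)$.

Let $\mathcal K$ be the family of tame compact subsets of $G_L$. Give $L$ the group topology of uniform convergence on the members of $\mathcal K$.

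**Lemma 4.** *$P$ is dense in $L$. Hence so is every coset of $P$ in $L$.*

*Proof.* Let $\chi$ follow $v$, let $C\in\mathcal K$ with $C\subseteq B(F,A,m)$, and let $\varepsilon>0$. We find $\rho\in\chi+P$ with $\|\rho\|_C\le\varepsilon$.

The set $K=\pi^{-1}(C)$ is compact. Let $v_n$ be obtained from $v$ by setting its values on $\{s:|s|<n\}$ to zero. Each $v_n$ is continuous, $|v_n|\le|v|$, and $v_n\to v1_\Gamma$ pointwise. Define continuous real functions on $K$ by
$$\ell_n(y,x,x')=\sum_{i=1}^m\big(v_n(x_i)-v_n(x_i'))\big).$$
They are uniformly bounded. At a point of $K$, the $\mathbb Z^{(\Gamma)}$-component of $\pi$ is zero. So each branch occurs equally often among the $x_i$ and among the $x_i'$, and therefore $\ell_n\to0$ pointwise on $K$. By dominated convergence, $\ell_n\to0$ weakly in the Banach space $C(K,\mathbb R)$.

Take $N$ from (I) for $F$ and $\delta=\varepsilon/(4m+2)$. By Mazur's theorem, some finite convex combination $\sum_{n\ge N}c_n\ell_n$ has supremum norm at most $\varepsilon/2$. Apply (I) to the restriction to $S$ of $w=\sum c_nv_n$, obtaining $\rho$. Since $w(s)=v(s)$ for all sufficiently long $s$, we have $\rho\in\chi+P$.

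Each $g\in C$ is $\pi(y,x,x')$ for some $y\in F$ and $x_i,x_i'\in A\cup\{\infty\}$. Hence $\|\rho(g)\|\le(2m+1)\delta+\varepsilon/2=\varepsilon$. ∎

### 3.4. Construction of the topology

For each $i\in\Lambda$, partition $\{\gamma\in\Gamma:\gamma(0)=i\}$ into $\tau$ countably infinite sets. This gives a bijective enumeration $\Gamma=\{\gamma(\xi,k):\xi<\tau,\ k<\omega\}$ in which the first coordinate of $\gamma(\xi,k)$ depends only on $\xi$. Each first coordinate occurs for $\tau$ values of $\xi$.

Choose real numbers $\theta_k\in[2^{-k-2},\frac32\cdot2^{-k-2}]$ such that $1,\theta_0,\theta_1,\dots$ are linearly independent over $\mathbb Q$. For integers $n$,
$$2^k\le|n|<2^{k+1}\ \Longrightarrow\ \|n\theta_k\|\ge1/4.\tag{3}$$
The series $f_\xi=\sum_k\theta_k1_{[\gamma(\xi,k)]}$ converges uniformly on $X$. Let $L_\xi$ be the coset of $P$ consisting of the characters that follow $f_\xi$.

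We shall choose $h_\xi\in L_\xi$ and put $H=\langle h_\xi:\xi<\tau\rangle$. For any such choice, an element $h=\sum n_\xi h_\xi$ satisfies
$$h(e_{\gamma(\xi,k)})=n_\xi\theta_k.\tag{4}$$
In particular, the $h_\xi$ form a basis of $H$, and $H\cap L_\xi=\{h_\xi\}$.

**Lemma 5.** *The family $(h_\xi)$ can be chosen, in at least $2^\tau$ ways, so that:*

* (a) *$H$ separates the points of $\widetilde G$;*
* (b) *every null sequence of $G_H$ is a null sequence of $G_P$;*
* (c) *$H$ is dense in $L$;*
* (d) *$h(G)$ is countably infinite for some $h\in H$;*
* (e) *compact subsets of $G_H$ are sequentially compact.*

*Proof.* We list at most $\tau$ requirements. Each is a condition on a single character $\chi$, and can be met in $L_\xi$ for $\tau$ values of $\xi$.

(a) For each $x\in\widetilde G$ with nonzero $G$-component, require $\chi(x)\ne0$. Take $p\in P$ with $p(x)\ne0$. For any $b\in L_\xi$, one of $b$ and $b+p$ works. Nonzero elements of $\mathbb Z^{(\Gamma)}$ are separated from $0$ automatically, by (4) and the independence of $1,\theta_0,\theta_1,\dots$.

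(b) For each sequence $(g_j)$ that is not null in $G_P$, require $\chi(g_j)\not\to0$. There are at most $\tau$ sequences. Again one of $b$ and $b+p$ works, for a suitable $p\in P$.

(c) Since tame sets are countable, $|\mathcal K|\le\tau$, and there are at most $\mathfrak c$ functions from each $C\in\mathcal K$ to $\mathbb T$. So $L$ has a base of at most $\tau$ nonempty open sets. For each of them, require that $\chi$ belong to it. By Lemma 4, this can be met in every $L_\xi$.

(d) Require that $\chi(G)$ be countable. Each $L_\xi$ contains a character with countable range on $G_0$. In Case 1 the group $G_0$ is countable, and in Case 2 we round the countably supported function $f_\xi$. Extend this character from $G_0$ to $G$ with values in a countable divisible subgroup of $\mathbb T$. The range is infinite, because members of $L_\xi$ have infinite order.

(e), *Case 1.* Here we reserve the indices $\xi<\omega$ and choose those $h_\xi$ directly. Since $G_0$ is countable, the argument for (a) gives $b_n\in L_n$, $n<\omega$, that define an injective homomorphism $j\colon G_0\to\mathbb T^\omega$. Write $\mathbb T^\omega=D\oplus D'$ algebraically, with $D$ countable and divisible and $j(G_0)\subseteq D$.

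The divisible group $D'$ has torsion-free rank and all $p$-ranks equal to $\mathfrak c$. So there is a homomorphism $G\to D'$ with kernel $G_0$. Adding it to an extension $G\to D$ of $j$, we obtain an injective homomorphism $G\to\mathbb T^\omega$ extending $j$. Let $h_n$ be its coordinates. Then $h_n\in L_n$, as membership in $L_n$ depends only on the restriction to $G_0$. Now $G_H$ maps continuously and injectively into $\mathbb T^\omega$, so its compact subsets are metrizable.

(e), *Case 2.* Consider the countable subgroups $M\le G$ such that $M\cap G_0=G(T)$ for some countable $T\subseteq S$. Every countable subgroup $M_0$ lies in one of them: choose a countable $T$ with $M_0\cap G_0\subseteq G(T)$ and put $M=M_0+G(T)$. For each such $M$ and each $x\in G\setminus M$, require
$$\chi(M)=0,\qquad\chi(x)\ne0.$$
These requirements make each $M$ closed in $G_H$. A sequence in a compact set then has countable, hence metrizable, compact closure. This gives (e).

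To meet such a requirement, note that $((M+\langle x\rangle)\cap G_0)/G(T)$ is cyclic. So $(M+\langle x\rangle)\cap G_0\subseteq G(T')$ for some $T'\supseteq T$ with $T'\setminus T$ finite. The group $M'=M+\langle x\rangle+G(T')$ meets $G_0$ in $G(T')$, so
$$M'+G_0=M'\oplus G(S\setminus T').$$
Since $\Lambda$ is uncountable, $f_\xi$ vanishes on $T$ for $\tau$ values of $\xi$. For any of them, take a character of $M'$ vanishing on $M$ but not at $x$. Define it on $G(S\setminus T')$ by rounding $f_\xi$, and extend it to $G$. The result lies in $L_\xi$.

Finally, add $\tau$ vacuous requirements. By a recursion of length $\tau$, assign to the requirements distinct unreserved indices $\xi$ at which they can be met. Choose the corresponding $h_\xi$ to meet them, and choose all remaining $h_\xi\in L_\xi$ arbitrarily. The vacuous requirements leave at least $2^\tau$ choices. ∎

### 3.5. Reflexivity

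Let $H$ be as in Lemma 5. By (a), $G_H$ is a Hausdorff precompact group.

**Step 1. The compact subsets of $G_H$ are exactly the members of $\mathcal K$.**

Members of $\mathcal K$ are compact in $G_H$ because $H\le L$. Conversely, let $C$ be compact in $G_H$. By (e), (b) and Lemma 3, $C$ is tame. So $C$ lies in the range of a map (2), which is compact in $\widetilde G_L$. By (a), the coarser topology of $\widetilde G_H$ is Hausdorff, so the two topologies agree on this range. Hence $C\in\mathcal K$.

Thus $(G_H)^\wedge$ is $H$ with the topology inherited from $L$.

**Step 2. The evaluation map is onto.**

By (c), a continuous character of $H$ extends to a continuous character $\varphi$ of $L$. Every neighbourhood of $0$ in $L$ contains a set $\{\chi\in L:\|\chi\|_{F\cup U_A}\le\delta\}$ with $F$ finite and $A$ thin. By Lemma 2, there is $g\in G$ with $\varphi(\chi)=\chi(g)$ for all $\chi\in P$. By Lemma 4, this equality holds on all of $L$.

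**Step 3. Compact subsets of $H$ are finite.**

Suppose that $Y\subseteq H$ is infinite and compact. Expand the elements of $Y$ in the basis $(h_\xi)$. Either infinitely many indices occur, or the coefficients are unbounded. In both cases, (3) and (4) give pairwise distinct branches $\gamma_j$ and elements $y_j\in Y$ with $\|y_j(e_{\gamma_j})\|\ge1/4$.

Give $\Lambda^\omega$ its usual product topology for a moment. Every infinite Hausdorff space has an infinite discrete subspace. So, passing to a subsequence, we may assume that each $\gamma_j$ has an initial segment shared by no other $\gamma_i$. Choose a longer initial segment $s_j$ of $\gamma_j$ with
$$|s_j|\ge j,\qquad\|y_j(u_{s_j})\|>1/5.$$
Then $A=\{s_j:j<\omega\}$ is a thin antichain. It meets each $[\gamma]$ at most once, so $s_j\to\infty$ in $X_A$. Therefore $u_{s_j}\to0$ in $G_L$, and $U_A\in\mathcal K$.

By compactness, $Y$ has a finite $1/10$-net $Y'\subseteq Y$ for $\|\cdot\|_{U_A}$. Then
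$$\|y_j(u_{s_j})\|\le1/10+\max_{y\in Y'}\|y(u_{s_j})\|\longrightarrow1/10,$$
a contradiction.

By (F3), $G_H$ is reflexive. Its compact sets are countable by Step 1. The kernel of the character in (d) is closed and has countably infinite index. By precompactness it is not open, so it is nowhere dense and $G_H$ is meagre. Finally, distinct families $(h_\xi)$ give distinct groups $H$, and hence distinct topologies by (F1). Theorem A is proved. ∎

## 4. An auxiliary pairing

Call a cardinal $\nu$ *good* if $\mu^\omega\le\nu\le2^\mu$ for some infinite $\mu$. This is condition $(*)$ of [GM]. Replacing $\mu$ by $\mu^\omega$, we may assume that $\mu^\omega=\mu$. The next lemma is a variant of constructions in [GM]; we include a short proof.

**Lemma 6.** *Let $\mu=\mu^\omega\le\nu\le2^\mu$ with $\mu$ infinite, and let $R$ be a nonzero cyclic group. Let $B=R^{(\nu)}\oplus B_0$, where $B_0$ is a direct sum of at most $\nu$ quotients of $R$. There are a group $Y=Y_0\oplus Y_1$, with $Y_0\cong Y_1\cong R^{(\mu)}$, and a biadditive map $B\times Y\to\mathbb T$ such that:*

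1. *every character of a countable subgroup of $B$ is induced by an element of $Y_1$;*
2. *every character of a countable subgroup of $Y$ is induced by an element of $B$.*

*Consequently $B_{Y_1}$, $B_Y$ and $Y_B$ are precompact groups without infinite compact subsets, and $B_Y$ is reflexive.*

*Proof.* We use the Engelking–Karłowicz theorem [EK]: if $\mu^\omega=\mu$, then a product of at most $2^\mu$ nonempty sets, each of size at most $\mu$, has a subset of size at most $\mu$ that projects onto every countable subproduct.

Write $B=\bigoplus_{i\in I}\langle b_i\rangle$ according to the given decomposition. Partition $I$ into sets $I_\xi$, $\xi<\omega_1$, of size $\nu$, placing the generators of $B_0$ in $I_0$. Let $Y=R^{(J)}$ with generators $y_j$, where $J$ is the disjoint union of sets $J_\eta$, $\eta<\omega_1$, of size $\mu$. Put $Y_0=R^{(J_0)}$ and $Y_1=R^{(J\setminus J_0)}$.

Define the pairing on generators as follows.

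* For each $\eta$, let the $y_j$, $j\in J_\eta$, run through a subset of $\prod\{\langle b_i\rangle^*:i\in\bigcup_{\xi\le\eta}I_\xi\}$ that projects onto every countable subproduct.
* For each $\xi>0$, let the $b_i$, $i\in I_\xi$, run through such a subset of $\prod\{\langle y_j\rangle^*:j\in\bigcup_{\eta<\xi}J_\eta\}$.

Each pair $(b_i,y_j)$ receives exactly one value, and this value is compatible with the orders of both elements. Countable subsets of $\omega_1$ are bounded, so (1) and (2) hold. The final assertions follow from (F4), (F1) and (F3). ∎

## 5. Proof of Theorem B

### Necessity

Let $G$ be precompact and reflexive, and write $G[k]=\{x\in G:kx=0\}$.

We first show that *every compact set $K\subseteq G[k]$ lies in a compact subgroup of $G$*. For bounded $G$ this is in [GTBH]. Let $Z$ be the closure of $\langle K\rangle$ in the completion of $G$. Each $z\in Z$ defines a character of $G^\wedge$ that vanishes on the neighbourhood $\{\chi:\|\chi\|_K<1/k\}$ of $0$. By reflexivity, $z\in G$, as required.

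Suppose that $\nu=|nG|>\kappa(G)$ is a strong limit of cofinality $\omega$. Choose $k$ with $|kG|=\kappa(G)$. Let $q\colon G\to Q=G/G[n]$ be the quotient map, so that $|Q|=\nu$.

Consider the sequences $(x_j)$ that have compact closure in $G$. Call two of them equivalent if they give the same sequence $(kx_j)$, and choose one representative of each class. We claim that $Q$ is the union of an increasing sequence of proper closed subgroups $Q_m$, with $Q_0$ containing the images of all terms of all representatives.

If $\nu=\omega$, then $kG=0$. Use the zero sequence as the only representative, and take the $Q_m$ finite. If $\nu>\omega$, there are at most $|kG|^\omega<\nu$ representatives. The claim then follows from $\operatorname{cf}\nu=\omega$, since the closure of a subgroup of size $\lambda<\nu$ has size at most $2^{2^\lambda}<\nu$.

Next, every compact $C\subseteq G$ satisfies $q(C)\subseteq Q_m$ for some $m$. Otherwise choose $x_j\in C$ with $q(x_j)\notin Q_j$, and let $(x_j')$ be the representative of the class of $(x_j)$. The elements $x_j-x_j'$ lie in a compact subset of $G[k]$, hence in a compact subgroup $Z$. By Baire's theorem, some $q(Z)\cap Q_m$ is open, and so of finite index, in $q(Z)$. Increasing $m$, we get $q(Z)\subseteq Q_m$. Then $q(x_m)\in Q_m$, a contradiction.

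Choose nonzero $\chi_m\in G^\wedge$ vanishing on $q^{-1}(Q_m)$. Then $\chi_m\to0$ in $G^\wedge$, so $\{0\}\cup\{\chi_m:m<\omega\}$ is infinite and compact. This contradicts (F3) and proves $(\dagger)$.

### Sufficiency

**Proposition 7 (ZFC).** *Suppose that every infinite cardinal $|nG|>\kappa(G)^\omega$ is good. Then $G$ admits a precompact reflexive topology.*

*Proof.* Finite products of precompact reflexive groups are precompact and reflexive.

First let $G$ be bounded. Each primary component has the form $mG$ and inherits the hypothesis. So we may assume that $G=\bigoplus_{j=1}^r\mathbb Z(p^j)^{(\nu_j)}$. We use induction on the number of nonzero $\nu_j$, the case of finite $G$ being trivial.

If $G$ is infinite, let $k$ be the largest index with $\nu_k=|G|$. Lemma 6, with $R=\mathbb Z(p^k)$, applies to the sum of the terms with $j\le k$. The sum $G'$ of the other terms inherits the hypothesis, because $|p^lG'|=|p^{\max(l,k)}G|$ whenever $p^lG'$ is infinite. This completes the induction.

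Now let $G$ be unbounded. Put $\kappa=\kappa(G)$ and choose $n$ with $|nG|=\kappa$. The subgroup $nG$ lies in a pure subgroup $G_1$ of cardinality $\kappa$ [Fu, §26]. The quotient $G/G_1$ is bounded, hence a direct sum of cyclic groups. A pure subgroup with such a quotient is a direct summand [Fu, §28]. So $G=G_1\oplus B$ with $B$ bounded.

Write $B$ as a finite direct sum of groups $\mathbb Z(p^j)^{(\nu)}$, and move those of cardinality at most $\kappa^\omega$ into $G_1$. Now $|G_1|\le\kappa^\omega$, and $\kappa(G_1)=\kappa$ because $nG\subseteq G_1$. So Theorem A applies to $G_1$. Every nonzero $mB$ has cardinality greater than $\kappa^\omega$, so $|mB|=|mG|$ is good. Hence the bounded case applies to $B$. ∎

If $G$ is unbounded, then $\kappa(G)^\omega\ge\mathfrak c$. Every cardinal $\nu$ with $\mathfrak c\le\nu<\beth_\omega$ is good, since $\beth_j^\omega=\beth_j\le\nu\le\beth_{j+1}$ for some finite $j\ge1$. This proves part (1) of Theorem B.

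Assume SCH. For $\lambda\ge\mathfrak c$ we then have $\lambda^\omega\le\lambda^+$, and $\lambda^\omega=\lambda$ if $\operatorname{cf}\lambda>\omega$ [Je, Theorem 5.22]. Suppose that $\nu\ge\mathfrak c$ is not a strong limit of cofinality $\omega$. If $\operatorname{cf}\nu>\omega$, then $\nu$ is good. Otherwise there is $\mu$ with $\mathfrak c\le\mu<\nu\le2^\mu$. Then $\mu^\omega\le\mu^+\le\nu$, so again $\nu$ is good. This proves part (2).

For bounded $G$, condition $(\dagger)$ and CH imply that every infinite $|nG|$ is at least $\mathfrak c$. So the same argument proves part (3). ∎

## 6. Proof of Theorem C

### Necessity

Let $G$ be precompact and reflexive. If $Q$ is a quotient of $G$, then $Q^\wedge$ maps continuously and injectively into $G^\wedge$. So $\alpha_Q$ is continuous by (F3).

Let $Q$ be a closed subgroup of $G$, and let $\varphi\in Q^{\wedge\wedge}$. The character $\chi\mapsto\varphi(\chi|_Q)$ of $G^\wedge$ is evaluation at some $g\in G$. Every continuous character vanishing on $Q$ vanishes at $g$, so $g\in Q$. Every member of $Q^\wedge$ extends to $G$, so $\varphi=\alpha_Q(g)$.

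### Sufficiency

The next lemma applies to the dual group a graph construction of the kind used in [GTBH, Section 4].

**Lemma 8.** *Let $E$ and $Q$ be precompact, with $\alpha_E$ onto, and let $r\colon E\to Q$ be a continuous surjective homomorphism. Suppose that the subgroup $D=\{\psi\circ r:\psi\in Q^\wedge\}$ of $E^\wedge$ has no infinite compact subsets. Then some precompact reflexive group contains $E$ as a closed subgroup and has $Q$ as a quotient.*

*Proof.* Take an infinite $\mu=\mu^\omega\ge|E^\wedge|$, and apply Lemma 6 with $R=\mathbb Z$ and $B=\mathbb Z^{(\mu)}$. Choose a surjective homomorphism $f\colon Y\to E^\wedge$ vanishing on $Y_1$. Give $G=E\oplus B$ the topology induced by the group of characters
$$H=\{(d+f(y),y):d\in D,\ y\in Y\}\le E^\wedge\times Y.$$
The group $H$ contains $\{0\}\times Y_1$ and projects onto $E^\wedge$. Hence $G$ is Hausdorff and precompact, and $E$ is a closed subgroup carrying its original topology.

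The projection $G\to B_{Y_1}$ is continuous. So every compact subset of $G$ lies in a set $C+F$, with $C\subseteq E$ compact and $F\subseteq B$ finite. Therefore $G^\wedge$ is $H$ with the topology inherited from $E^\wedge\times Y_B$.

By (F1), $Y_1$ is dense in $Y_B$, so $H$ is dense in this product. The continuous characters of $H$ are thus those of $E^\wedge\times Y_B$, and these are evaluations at points of $E\oplus B$.

A compact subset of $H$ has finite projection to $Y_B$. Its fibres are translates of compact subsets of $D\times\{0\}$, so it is finite. By (F3), $G$ is reflexive.

The surjection $G\to Q$, $(x,b)\mapsto r(x)$, is continuous because $D\times\{0\}\subseteq H$. Its kernel is $N=\ker r\oplus B$. The members of $H$ vanishing on $N$ are exactly those of $D\times\{0\}$. By (F1), $G/N\to Q$ is a topological isomorphism. ∎

Applying Lemma 8 to the map of $E$ onto the trivial group proves part (1).

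For part (2), suppose that $\alpha_Q$ is continuous. For each nonempty compact $C\subseteq Q$, choose a zero-dimensional compact space $X_C$ and a continuous surjection $X_C\to C$. For example, take the Čech–Stone compactification of the discrete set $C$. Put
$$E=\bigoplus_C\mathbb Z^{(X_C)},\qquad M=\prod_C M_C\le E^*,$$
where $M_C$ is the group of continuous maps $X_C\to\mathbb T$. Give $E$ the precompact topology induced by $M$.

The maps $X_C\to C$ define a continuous surjective homomorphism $r\colon E\to Q$. Each $X_C$ is compact in $E$, and $r(X_C)=C$. So, with $D$ as in Lemma 8, the natural bijection $D\to Q^\wedge$ is continuous. By (F3), $D$ has no infinite compact subsets. It remains to show that $\alpha_E$ is onto. The argument follows the duality theory of free abelian topological groups; compare [Pe].

*Every compact $K\subseteq E$ lies in a sum of finitely many of the groups $\mathbb Z^{(X_C)}$.* Otherwise choose $x_j\in K$ and indices $C_j$ such that the $C_j$-component of $x_j$ is nonzero, while that of $x_i$ is zero for $i<j$. Let $x$ be a cluster point of $(x_j)$. Discarding finitely many terms, we may assume that all $C_j$-components of $x$ vanish. Define $\chi\in M$ to be zero outside the coordinates $C_j$, and choose those coordinates successively so that $\chi(x_j-x)=1/2$ for every $j$. This contradicts the choice of $x$.

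*The topology of $E^\wedge=M$ is the product of the uniform topologies of the $M_C$.* It is at least as fine as the product topology, because each $X_C$ is compact. Conversely, let $K\subseteq E$ be compact. Let $M'$ be the corresponding finite subproduct, which is a complete metric group. Evaluation $M'\times K\to\mathbb T$ is separately continuous. Namioka's theorem [Na], for separately continuous maps on the product of a complete metric space and a compact space, gives $\chi_0\in M'$ such that evaluation is jointly continuous at each point of $\{\chi_0\}\times K$. Thus $\|\chi-\chi_0\|_K\to0$ as $\chi\to\chi_0$ in $M'$. Translating by $\chi_0$ proves the assertion.

A continuous character of $M$ therefore depends on finitely many coordinates. So it suffices to consider a continuous character $\varphi$ of one $M_C$. Compose $\varphi$ with the reduction map $C(X_C,\mathbb R)\to M_C$, which is onto because $X_C$ is compact and zero-dimensional. A continuous character of a real Banach space lifts to a continuous linear functional. Hence the composite is $f\mapsto\int f\,d\sigma\pmod1$ for a finite signed Radon measure $\sigma$.

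Indicator functions of clopen sets reduce to zero, so $\sigma$ is integer-valued on clopen sets. If the support of $\sigma$ contains $k$ distinct points, then there are $k$ disjoint clopen sets of nonzero measure, so $k$ is at most the total variation of $\sigma$. Thus $\sigma$ is a finite integer combination of point masses, and $\varphi$ is evaluation at an element of $\mathbb Z^{(X_C)}$.

Hence $\alpha_E$ is onto, and Lemma 8 completes the proof of Theorem C. ∎
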